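\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\title{A $4/5$ Order-Competitive Ratio for Online Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The order-competitive ratio compares an online algorithm that does not know the arrival order with the best online algorithm that does. For single selection, Chen, Sun, and Tang (EC 2024) showed that the optimal randomized ratio $\Gamma^*$ lies between $0.732$ and $0.8293$.

We prove that $4/5\le\Gamma^*<0.822$. We also give, for every fixed $\epsilon>0$, a polynomial-time algorithm with ratio $\Gamma^*-\epsilon$, and show that $\Gamma^*$ can be computed to any accuracy. Its exact value remains open.
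\end{abstract}

\section{Introduction}

In the prophet problem, a gambler inspects boxes with independent random rewards and may keep one of them. Half of the expected maximum is the best possible guarantee~\cite{KS,SC}. Much of this loss is shared by all online algorithms, which makes the optimal online algorithm a natural second benchmark.

That algorithm needs the arrival order in advance. Ezra, Feldman, Gravin, and Tang~\cite{EFGT} asked what fraction of its reward can be secured without this knowledge, and proved that the answer for deterministic algorithms is $1/\varphi\approx0.618$. Chen, Sun, and Tang~\cite{CST} obtained $0.732$ by guessing the optimal reward at random and aiming at the guess. They also proved that their family of algorithms cannot exceed $0.7582$, and that no algorithm exceeds $0.8293$. These are the best published bounds that we know of.

\subsection{Our Contributions}

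\begin{theorem}\label{thm:main}
Online single selection admits a randomized algorithm with order-competitive ratio $4/5$.
\end{theorem}

The proof goes through duality and gives no bound on the running time. Our second result supplies one, at an arbitrarily small loss from the optimal worst-case ratio $\Gamma^*$.

\begin{theorem}\label{thm:scheme}
For every $\epsilon>0$ there is a $(\Gamma^*-\epsilon)$ order-competitive algorithm that runs in time $2^{\mathrm{poly}(1/\epsilon)}$ times a polynomial in the input size, on explicitly given finite distributions.\footnote{Real arithmetic, $\exp$, $\ln$, and sampling have unit cost.} Moreover, $\Gamma^*$ can be computed to any accuracy.
\end{theorem}

\paragraph{Our Techniques.}
By the minimax theorem, we may let the order be random with a known distribution. Let $V$ be the best reward of a gambler who learns the order as it unfolds, and let $Y$ be the order-aware optimum for the realized order. We show that $\E(Y-V)^+\le V/4$.

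To allow induction, we bound $\E(Y-z)^+$ for a moving target $z$, updated by a variant of the rule in~\cite{CST}. The bound rests on a tradeoff: $V$ can fall far below the target only if the expected maximum of the remaining boxes falls too. An adversary can weaken this tradeoff by holding back a box that is sometimes valuable. However, that box gives the gambler a good chance to stop when it finally arrives. Our potential credits this chance by letting its slope in $V$ depend on the distribution of the remaining maximum. The numerical part of the proof reduces to a few polynomial inequalities in one variable.

\paragraph{Hardness Results.}
Holding back a box does help the adversary. We use it to show that $\Gamma^*<0.822$ (Theorem~\ref{thm:hard}). We do not close the remaining gap.

\subsection{Related Works}
The minimax formulation is pointed out in~\cite{CST}, and our hard instance extends those of~\cite{EFGT,CST}. Order-competitive ratios for combinatorial problems are studied by Ezra and Garbuz~\cite{EG} and by Sun, Tang, and Wang~\cite{STW}. Banerjee, Jiang, and Munagala~\cite{BJM} consider rules that know neither the order nor the utility function.

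Splitting boxes into Poisson pieces is a standard tool; see Harb~\cite{Harb}. Our plans are in the spirit of the threat-based strategies for one-way trading of El-Yaniv et al.~\cite{EFKT}. Theorem~\ref{thm:scheme} is a competitive-ratio approximation scheme in the sense of G\"unther et al.~\cite{GMMW}. Related discretizations of stopping problems appear in~\cite{DGRTT,LPPSS}.

\section{Preliminaries}

An instance consists of boxes with independent nonnegative values $v_i$, drawn from known distributions with finite means. For an order $\pi$, the optimum $\opt(\pi)$ is obtained by applying the maps $y\mapsto\E\max(v_i,y)$ from the last box to the first, starting at $0$. An order-unaware algorithm learns the identity and value of each box on arrival. It is $\Gamma$ order-competitive if $\alg(\pi)\ge\Gamma\cdot\opt(\pi)$ for every $\pi$.

\subsection{Scenarios}
A box is \emph{simple} if it equals some $v$ with probability $p<1$, and $0$ otherwise. A \emph{scenario} is a finite rooted tree together with an outside option $o>0$. A chance node moves to a random child. A box node presents a simple box and has one child. Every root-to-leaf path contains the same multiset of boxes.

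The value $V$ is $o$ at a leaf, the average over the children at a chance node, and $V'+p(v-V')^+$ at a box node whose child has value $V'$. The random variable $Y$ is the order-aware optimum, with outside option $o$, of the random path. A \emph{shift} adds the same nonnegative constant to $o$ and to every $v$.

\begin{lemma}\label{lem:minimax}
If $\E Y\le\frac54V$ in every scenario, then Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Fix an instance. By independence, an algorithm matters only through two numbers for each prefix of an order: the probability of accepting and the expected accepted value, given that it has not stopped. Each such pair ranges over a compact set. Hence the vectors $(\alg(\pi))_\pi$ form a compact set, which is convex by mixing. If none dominates $\frac45(\opt(\pi))_\pi$, separation gives a distribution over orders whose tree of prefixes has $V<\frac45\E Y$.

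The strict inequality survives small $L^1$ perturbations. So we may assume finite supports, an atom at $0$ in each box, and $o>0$. Replace box $i$ by a chain of simple boxes, one for each positive support point $v$ in decreasing order, with probability $\Pr[v_i=v\mid v_i\le v]$. The chain induces the same map $y\mapsto\E\max(v_i,y)$. We obtain a scenario that contradicts the hypothesis.
\end{proof}

Let $M$ be the maximum of $o$ and all box values, let $F$ be its distribution function, and let $c=\E M$. Then $V,Y\in[o,c]$. Define
\begin{gather*}
r(y)=\E(M-y)^+,\qquad e(y)=\E(y-M)^+=\int_0^yF,\qquad G(y)=\E(Y-y)^+,\\
m(y)=y-r(y),\qquad d(y)=y-e(y).
\end{gather*}
Note that $c-y=r(y)-e(y)=d(y)-m(y)$.

\begin{lemma}\label{lem:basic}
In every scenario:
\begin{enumerate}
\item[(a)] if $y\le v$ and $r(y)>0$, then $G(v)\le G(y)\,r(v)/r(y)$;
\item[(b)] if $z\ge V$, then $\int_V^z1/F\le m(z)-o$.
\end{enumerate}
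\end{lemma}
\begin{proof}
(a) Since $Y\le c\le y+r(y)$, we have $(Y-v)^+\le(Y-y)^+\big(1-\frac{v-y}{r(y)}\big)^+$. Also $r(v)\ge r(y)-(v-y)$.

(b) For $y\ge o$ let $\chi(y)=y-\int_y^\infty(1/F-1)$. This function has slope $1/F$ and is at most $m$. So it suffices to show $\chi(V)\ge o$, which we do by induction on the tree. Leaves, chance nodes, and box nodes with $v\le V'$ are immediate. If $v>V'$, let $F_1$ be the distribution function at the child. Then $v-V=(1-p)(v-V')$, and $F=(1-p)F_1$ below $v$. As $1/F_1$ is nonincreasing, $\int_V^v1/F\le\int_{V'}^v1/F_1$. The box does not change $\chi(v)$, so the bound carries over.
\end{proof}

\section{A Potential for Moving Targets}\label{sec:potential}

For $s\in[0,1]$ put
\[
\gamma(s)=1-s+\tfrac14s^3,\qquad A(s)=s+\tfrac14s^3,\qquad W_s(y)=(1-s)(c-y)+\tfrac14s^3d(y).
\]
The function $\gamma$ is decreasing, $A$ is increasing, and both are convex.

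\paragraph{Plans.}
Fix $k\in(0,1)$ and let $b(s,t)=\gamma(s)(1-t)-(1-s)(1-k)$. A \emph{$k$-plan} consists of functions $s(t)\in[0,1]$, $B(t)$, and $\Sigma_t(f)$, for $t\in[0,k]$ and $f\in(0,1]$. They are piecewise smooth, and continuous except for at most one jump in $t$, where they are right-continuous. Using right derivatives in $t$, we require the following.
\begin{enumerate}
\item[(P1)] $s$ is nonincreasing, $B(t)\ge b(s(t),t)$, $s(k)=0$, and $\Sigma_k\equiv0$.
\item[(P2)] In $f$, the function $\Sigma_t(f)$ is nonincreasing and $f\Sigma_t(f)$ is nondecreasing. Moreover, $\Sigma_t(f)\ge sf+A(s)(1-f)$.
\item[(P3)] For each $t<k$ there are $\alpha,\beta\ge0$ with
\[
-\partial_t\Sigma_t(f)\le\alpha f+\beta/f\ \text{ for all }f,\qquad -B'\ge\alpha t+\beta(1-k).
\]
At a jump, the same holds with increments in place of derivatives.
\item[(P4)] For each $t<k$ and $\xi\in[0,t]$ there is $\hat s\in[s,1]$ with
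\[
A(\hat s)\le A(s)-\xi\,\tfrac{\mathrm d}{\mathrm dt}A(s),\qquad b(\hat s,t-\xi)\le B-\xi B'.
\]
\end{enumerate}
Informally, $k$ is the ratio $r(z)/z$ when the target $z$ is set, and $t$ measures how far the expected maximum has fallen since. The budget $B$ pays for lowering the slopes $s$ and $\Sigma$.

\begin{lemma}\label{lem:plans}
For every $k\in(0,1)$ and $0\le s_0\le\min(1,\sqrt{4k/3})$, there is a $k$-plan with $s(0)=s_0$ and $B(0)=b(s_0,0)$.
\end{lemma}
We prove this in Section~\ref{sec:plans}.

\paragraph{The potential.}
Given a scenario and a $k$-plan, call $(z,\rho)\in(0,c]\times(0,1]$ \emph{admissible} if
\[
m(z)\ge(1-k)z\qquad\text{and}\qquad m(z)-o\le\rho\,m(z).
\]
Set $\ell=m(z)/(1-k)\ge z$ and $t=1-d(z)/\ell$. Then $e(z)\le t\ell$ and $c-z=(k-t)\ell$, so $t\in[0,k]$. With the plan evaluated at $t$, define
\[
J(s)=\int_z^V\big(sF+A(s)(1-F)\big),\qquad
U=\begin{cases}B\ell+J(s),&V\ge z,\\[2pt] B\ell-\int_V^z\Sigma_t(\rho F),&V<z.\end{cases}
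\]

\begin{lemma}\label{lem:potential}
$G(z)\le U$ for every scenario, plan, and admissible pair.
\end{lemma}

The \emph{defect} of a scenario is the supremum of $(G(z)-U)^+$ over all its shifts, all plans, and all admissible pairs. The lemma says that the defect is zero. Starting a new plan at a level $y\le V$ gives the bound
\[
R(y)=V-y+\min_{s\in[0,1]}\big\{W_s(V)+\gamma(s)e(y)\big\}.
\]

\begin{claim}\label{cl:restart}
If a scenario has defect $\eta$ and $r(y)<y\le V$, then $G(y)\le R(y)+\eta$.
\end{claim}
\begin{proof}
If $r(y)=0$ then $G(y)=0\le R(y)$. Otherwise let $k=r(y)/y$. The expression being minimized is $(1-s)a_1+\frac14s^3a_2$, where $a_1=c-V+e(y)\le r(y)$ and $a_2=d(V)+e(y)\ge y$. So its minimizer $s_0$ is at most $\min(1,\sqrt{4k/3})$.

Take the plan from Lemma~\ref{lem:plans}. The pair $(y,1)$ is admissible with $\ell=y$. Since $B$ and $s$ are nonincreasing, $U\le y\,b(s_0,0)+J(s_0)$. This equals $R(y)$, because $y\,b(s_0,0)=W_{s_0}(y)+\gamma(s_0)e(y)$ and $J(s_0)=V-y+W_{s_0}(V)-W_{s_0}(y)$.
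\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:basic}(b) gives $m(V)\ge o>0$, that is, $r(V)<V$. By Lemma~\ref{lem:potential} and Claim~\ref{cl:restart},
\[
\E Y-V\le G(V)\le W_1(V)+\gamma(1)e(V)=V/4 .
\]
Lemma~\ref{lem:minimax} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:potential}}

Let $D(t)=B(t)-b(s(t),t)\ge0$. Since $W_s(z)=\ell\,b(s,t)$, we can write
\begin{equation}\label{eq:U}
U=\begin{cases}D\ell+V-z+W_s(V),&V\ge z,\\[2pt] D\ell+W_s(z)-\int_V^z\Sigma_t(\rho F),&V<z.\end{cases}
\end{equation}
When $V<z$, admissibility and Lemma~\ref{lem:basic}(b) give
\begin{equation}\label{eq:moments}
\int_V^z\rho F\le t\ell,\qquad\int_V^z\frac1{\rho F}\le(1-k)\ell .
\end{equation}
Integrating (P3) from $t$ to $k$ then shows that $U\ge0$. When $V\ge z$, \eqref{eq:U} shows that $U\ge V-z$. Hence every defect is at most $c-o$.

Partial derivatives of $U$ will refer to \eqref{eq:U}, with $z,t,\ell,\rho$ and the scenario treated as independent variables. We abbreviate $\gamma=\gamma(s)$, and let $\Pi=\ell^{-1}\partial_tU$ be the cost of advancing the plan.

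\begin{claim}\label{cl:cost}
At an admissible pair, $\Pi\le\gamma$. Moreover, if $z\le y\le V$, then
\[
e(z)\,\Pi\le U-R(y)-(y-z)+\gamma\,e(y).
\]
\end{claim}
\begin{proof}
We have $\partial_t(D\ell+W_s(z))=\ell(B'+\gamma)$. For $V<z$, the first statement follows from (P3) and \eqref{eq:moments}. For $V\ge z$, we have $\ell\Pi=\ell(B'+\gamma)+\frac{\mathrm d}{\mathrm dt}J(s)\le\ell\gamma$.

For the second statement, apply (P4) with $\xi=e(z)/\ell$. Convexity of $A$ gives $\hat s\le s-\xi s'$, and so $J(\hat s)\le J(s)-\xi\frac{\mathrm d}{\mathrm dt}J(s)$. Using $\hat s$ in the definition of $R(y)$, and $\gamma(\hat s)\le\gamma$,
\begin{align*}
R(y)+y-z&\le J(\hat s)+\ell\,b(\hat s,t-\xi)+\gamma(\hat s)\big(e(y)-e(z)\big)\\
&\le U-\xi\big(\ell B'+\tfrac{\mathrm d}{\mathrm dt}J(s)\big)+\gamma\big(e(y)-e(z)\big)=U-e(z)\Pi+\gamma\,e(y).\qedhere
\end{align*}
\end{proof}

We now show by induction on the tree that the defect is zero. At a leaf, $G(z)=V-z\le U$. At a chance node, all children have the same $F$ and $o$, and $U$ is concave in $V$ by (P2), so Jensen's inequality applies.

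It remains to treat a root box with value $v$ and probability $1-\exp(-T)$. Assume $v>o$, since otherwise the box has no effect.

\paragraph{Removing the box gradually.}
For $\tau\in[0,T]$, let $\mathcal S_\tau$ be the scenario in which the root box has probability $1-\exp(\tau-T)$. By induction, $\mathcal S_T$ has defect zero. With dots denoting right derivatives in $\tau$,
\[
\dot V=-(v-V)^+,\quad\dot Y=-(v-Y)^+,\quad\dot F=F\cdot\mathbf 1_{[0,v)},\quad\dot c=-e(v),\quad\dot e(y)=e(\min(v,y)).
\]
Let $\eta(\tau)$ be the supremum of the defects of $\mathcal S_{\tau'}$ over $\tau'\ge\tau$.

Fix $\tau_0<T$, a shift of $\mathcal S_{\tau_0}$, a plan, and an admissible pair. As $\tau$ increases from $\tau_0$, we shift the scenario at speed $\theta z$ and move $t$ and $\rho$, according to
\[
\theta=\Big(1-\frac{r(v)}{r(\max(z,V))}\Big)^+,\qquad\dot t=(1-\theta)\frac{e(\min(v,z))}{\ell},\qquad\dot\rho=-\theta\rho .
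\]
Here $z$ is the root of $(1-t)m(z)-(1-k)d(z)=0$, and $\ell=m(z)/(1-k)$. The left side of this equation has slope at least $1-k$, so the root is unique, lies in $(0,c]$, and is locally Lipschitz in the data. For $\tau<T$ the variable $M$ is not constant, so $r(\max(z,V))>0$. The system is therefore continuous, with at most linear growth, and has a Lipschitz solution. We stop when $\tau=T$ or $t=k$.

\begin{claim}\label{cl:adm}
Write $\dot z=\theta z-\nu$. Almost everywhere, $0\le\nu\le(v-z)^+$ and $\dot\ell\le\theta\ell$. The pair $(z,\rho)$ stays admissible.
\end{claim}
\begin{proof}
If $v\le z$, then $\theta=0$ and $z,\ell,\rho$ are constant. Let $v>z$ and $\lambda=F(z-)$, and evaluate $m$ and $d$ at $z$. Differentiating $d=(1-t)\ell$ and $m=(1-k)\ell$ gives
\[
\frac{\dot\ell}{\ell}=\theta-\frac{\nu(1-\lambda)}{d},\qquad
\nu\Big(2-\lambda-(1-\lambda)\frac md\Big)=e(v)-e(z)+\theta r(z).
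\]
The coefficient of $\nu$ in the second equation is at least $1$. Its right side lies in $[0,v-z]$, because $\theta r(z)\le r(z)-r(v)$. This proves the bounds on $\nu$ and $\dot\ell$.

Since $d\ge(1-\lambda)z$, we have $\dot\ell/\ell\ge\dot z/z$, so $\ell\ge z$ persists. Finally, $o-(1-\rho)m$ has derivative $\theta z-\theta\rho m-(1-\rho)\dot m\ge\theta(z-m)\ge0$.
\end{proof}

Let $X=G(z)-U$. When we stop, $X\le0$: either the induction hypothesis applies, or $z=c$ and $G(z)=0$. If the plan jumps, $U$ cannot increase, by (P1), (P3), and \eqref{eq:moments}. We will show that
\begin{equation}\label{eq:drift}
\dot X\ge-\eta(\tau)\qquad\text{for almost every $\tau$ with }X\ge0 .
\end{equation}
Then $X(\tau_0)\le\int_{\tau_0}^T\eta$. Taking suprema gives $\eta(\tau)\le\int_\tau^T\eta$ for all $\tau$. Since $\eta$ is bounded, Gr\"onwall's inequality gives $\eta=0$, as required.

\paragraph{Proof of \eqref{eq:drift}.}
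By \eqref{eq:U} and (P2) we have $\partial_zU\le-1$, so $X$ is nondecreasing in $z$ when the other variables are fixed. For a lower bound on $\dot X$ we may therefore replace $\nu$ by $(v-z)^+$, leaving $\dot t,\dot\ell,\dot\rho$ unchanged. Then $z$ moves by the same rule as $V$ and $Y$, and
\[
\tfrac{\mathrm d}{\mathrm d\tau}G(z)=G(z)-G(\max(v,z)).
\]
If $y=\max(z,V)<v$, then $c-y$ has derivative $v-y-e(v)=\theta r(y)-e(y)$, and $d(y)$ has derivative at most $\theta y-e(y)$. Thus, at fixed $s$,
\begin{equation}\label{eq:W}
\tfrac{\mathrm d}{\mathrm d\tau}W_s(y)\le\theta W_s(y)-(1-\theta)\gamma\,e(y).
\end{equation}
Advancing $t$ contributes $(1-\theta)e(\min(v,z))\Pi$ to $\dot U$. By (P2), $f\,\partial_f\Sigma_t\ge-\Sigma_t$, and $\bar\Sigma(y):=\Sigma_t(\rho F(y-))$ is nonincreasing. There are four cases.

\emph{Case 1: $v\le z$.} Here $\theta=0$ and $G(z)$ is constant. At fixed $s$, the term $W_s(\max(z,V))$ falls at rate $\gamma e(v)$, which covers the cost $e(v)\Pi$. At fixed $t$, the integral in \eqref{eq:U} changes only if $V<v$, and then at rate at least $(v-V)\bar\Sigma(V)-\int_V^v\bar\Sigma\ge0$. So $\dot X\ge0$.

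\emph{Case 2: $V<z<v$.} On $[V,z]$, the product $\rho F$ grows at relative rate $1-\theta$. At fixed $t$, the integral therefore changes at rate at least
\[
(v-V)\bar\Sigma(V)-(v-z)\bar\Sigma(z)-(1-\theta)\int_V^z\bar\Sigma\ \ge\ \theta\int_V^z\bar\Sigma .
\]
Together with \eqref{eq:W}, $\Pi\le\gamma$, and $\dot\ell\le\theta\ell$, this gives $\dot U\le\theta U$. By Lemma~\ref{lem:basic}(a), $G(z)-G(v)\ge\theta G(z)$. So $\dot X\ge\theta X$.

\emph{Case 3: $z<v\le V$.} Here $\theta=0$. Claim~\ref{cl:cost} with $y=v$ gives
\[
\dot U\le v-z-\gamma e(v)+e(z)\Pi\le U-R(v).
\]
Every $y\ge z$ satisfies $r(y)\le kz<y$, so Claim~\ref{cl:restart} gives $G(v)\le R(v)+\eta$. So $\dot X\ge X-\eta$.

\emph{Case 4: $z\le V<v$.} The term $V-z$ has derivative $V-z$. By \eqref{eq:W} and Claim~\ref{cl:cost} with $y=V$,
\[
\dot U\le\theta D\ell+V-z+\theta W_s(V)+(1-\theta)\big(e(z)\Pi-\gamma e(V)\big)\le U-(1-\theta)R(V).
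\]
By Lemma~\ref{lem:basic}(a) and Claim~\ref{cl:restart}, $G(v)\le(1-\theta)(R(V)+\eta)$. So $\dot X\ge X-\eta$.

This proves \eqref{eq:drift} and Lemma~\ref{lem:potential}.\qed

\section{Construction of the Plans}\label{sec:plans}

Fix $k$ and let $\sigma=\min(1,\sqrt{4k/3})$, the minimizer of $b(\cdot,0)$ on $[0,1]$. We assemble each plan from an opening piece and a closing piece.

\subsection{The closing piece}
Given a cap $\bar s\le1/2$, let $s(t)$ be the largest $s\in[0,\bar s]$ with $\gamma(s)(1-t)\ge1-k$. Put $B=b(s,t)$ and $\Sigma_t(f)=s/f$.

\begin{claim}
The closing piece satisfies (P1)--(P4).
\end{claim}
\begin{proof}
(P1) is clear, and (P2) follows from $s/f\ge s(2-f)$. While $s$ stays at $\bar s$, take $\alpha=\beta=0$ and $\hat s=s$. Afterwards $\gamma(s)(1-t)=1-k$ and $B=s(1-k)$, so (P3) holds with $\alpha=0$ and $\beta=-s'$.

For (P4), write $\gamma=\gamma(s)$ and $\kappa=1-\frac34s^2$, so that $\frac12\le\gamma\le\kappa\le1$. Put $x=-\xi s'=\xi\gamma/(\kappa(1-t))$ and $h=\hat s-s$. The two conditions become
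\[
A(\hat s)\le A(s)+xA'(s),\qquad\gamma(\hat s)(1+\kappa x/\gamma)-\gamma(1+x-h)\le0,
\]
where the last term is the product of $\gamma$ and $1+x-h$.

Suppose some $\hat s\le1$ gives equality in the first condition. Let $\omega=h^2(\hat s+2s)/4\le h^2/2$. Then $\gamma(\hat s)=\gamma-\kappa h+\omega$ and $0\le x-h\le\omega$. The left side of the second condition is thus at most
\[
(1+\kappa-\gamma)\,\omega-\frac\kappa\gamma\,h\,\big(\gamma-\gamma(\hat s)\big).
\]
This is nonpositive, because $1+\kappa-\gamma\le\kappa/\gamma$ and $\gamma-\gamma(\hat s)\ge\frac9{16}h$. For larger $x$ keep $\hat s=1$. The left side then has slope $\kappa/(4\gamma)-\gamma\le0$ in $x$.
\end{proof}

\subsection{The opening piece}
\begin{lemma}\label{lem:open}
There are $t_1<k$, $s_1\le\min(k,\frac12)$, and continuous $s,B,\Sigma$ on $[0,t_1]$ that satisfy (P2)--(P4) and $B\ge b(s,t)$, such that $s$ decreases from $\sigma$ to $s_1$ and
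\[
B(0)=b(\sigma,0),\qquad B(t_1)\ge s_1(1-k),\qquad\Sigma_{t_1}(f)\le s_1/f .
\]
\end{lemma}

\begin{proof}[Proof for $k\ge3/4$]
Here $\sigma=1$. Take $t_1=23/32$, $s_1=1/2$, and
\[
A(s)=\tfrac54-t,\qquad B=\tfrac14-(1-s)(1-k),\qquad\Sigma_t(f)=s/f .
\]
The end conditions are immediate, and (P2) and (P3) hold as above. Put $w=1-s\le\frac12$. Then $t=w(7-3w+w^2)/4\ge1.4w$, so
\[
4\gamma(s)(1-t)\le(1+w+3w^2)(1-1.4w)=1-w(0.4-1.6w+4.2w^2)\le1 .
\]
This is equivalent to $B\ge b(s,t)$. Since $A(s)$ is linear and $B$ is concave in $t$, (P4) holds with $\hat s=s(t-\xi)$.
\end{proof}

\begin{proof}[Proof for $k<3/4$]
Here $k=\frac34\sigma^2$. Set
\[
s_1=\frac{\sigma^2}2,\quad\Delta=\sigma-s_1\le\frac12,\quad\Lambda=\frac6{11},\quad g=\min(0.889,\ 2.008-1.5\sigma),\quad K=\frac{\sigma\Delta^2}{4g}.
\]
Let $P(u)=(u^2+u^3)/2$. We parametrize the piece by $u\in[0,1]$:
\[
s=\sigma-\Delta u,\qquad t=\frac K\Lambda P'(u),\qquad B=b(\sigma,0)-KP(u),\qquad\Sigma=\max(\Sigma^1,\Sigma^2),
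\]
where
\[
\Sigma^1(f)=\max_{0\le a\le1}\big\{aA(\sigma)-a^2(\tfrac14\sigma^3+\Lambda u)f\big\},\qquad\Sigma^2(f)=sf+A(s)(1-f).
\]

\emph{End conditions.} From $\sigma(2-\sigma)^2\le\frac{32}{27}$ and $g\ge\frac12$ we get $t_1\le\frac{55}{81}\sigma^2<k$.

Let $N=2-4\sigma+3\sigma^2\ge\frac23$. As $b(\sigma,0)-s_1(1-k)=\sigma^2N/8$, the condition on $B(t_1)$ says that $2Ng\ge\sigma(2-\sigma)^2$. This holds for $g=0.889>8/9$. For the other branch of $g$, the difference of the two sides is
\[
(\sigma-0.862)^2(10.808-10\sigma)+0.001180448-0.000568\,\sigma>0 .
\]
At $u=1$ we have $\Sigma^2\le s_1/f$ and $\Sigma^1\le A(\sigma)^2/((\sigma^3+4\Lambda)f)$. The latter is at most $s_1/f$ provided that $\sigma^2(1-\sigma+\sigma^2/8)\le2/11$. On $[0,1]$ the left side peaks at $\sigma=3-\sqrt5$, where it is below $0.181$.

\emph{(P2).} Both branches are nonincreasing in $f$. The product $f\Sigma^1(f)$ is the maximum of a fixed function over $[0,f]$, and $f\Sigma^2(f)$ has slope at least $s-s^3/4\ge0$.

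\emph{(P3).} We have $-\mathrm dB/\mathrm du=\Lambda t$, so it suffices to show $-\partial_u\Sigma\le\Lambda f$. This is clear for $\Sigma^1$. The function $\Sigma^2-A(\sigma)+(\frac14\sigma^3+\Lambda u)f$ is convex in $u$ and vanishes at $u=0$. Wherever $\Sigma^2>\Sigma^1$ it is positive, hence increasing, as needed.

\emph{(P4).} The case $\xi=0$ will also give $B\ge b(s,t)$. Write $\xi=x\,\mathrm dt/\mathrm du$, so that $0\le x\le P'(u)/P''(u)\le u$. Choose $\hat s=s+\Delta h$ to give equality in the first condition of (P4). Then $0\le h\le x$. Put $q=u-h\in[0,1]$, so that $\hat s=\sigma-\Delta q$. Since $(1+2s)/(4+3s^2)\le4/9$,
\begin{equation}\label{eq:xh}
0\le x-h=\Delta h^2\,\frac{\hat s+2s}{4+3s^2}\le\frac29h^2 .
\end{equation}
We have $b(\hat s,0)-b(\sigma,0)=(\sigma-\hat s)^2(2\sigma+\hat s)/4$. After division by $K$, the second condition of (P4) therefore reads
\begin{equation}\label{eq:goal}
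\frac{\gamma(\hat s)}\Lambda\big(P'(u)-xP''(u)\big)-P(u)+xP'(u)\ \ge\ gq^2\Big(3-q+\frac{\sigma q}2\Big).
\end{equation}
Define
\[
Z=\frac{q\,(1+q+g(6-q))}{2+3q},\qquad Q=\frac32Z+\frac13Z^2-\frac{25}{54}-\frac32q .
\]
Claim~\ref{cl:num} below states that $\gamma(\hat s)\ge\Lambda Z$ and $Q\le\frac32q\,(g(1-\sigma))^{1/3}$.

The factor $P'(u)-xP''(u)$ is nonnegative, so we may replace $\gamma(\hat s)/\Lambda$ by $Z$. Next,
\begin{gather*}
P'(u)-hP''(u)=P'(q)-\tfrac32h^2,\qquad P(u)-hP'(u)=P(q)-\tfrac12(1+3q)h^2-h^3,\\
ZP''(u)-P'(u)\le\tfrac32Z^2+\tfrac16 .
\end{gather*}
With \eqref{eq:xh}, these show that the left side of \eqref{eq:goal} is at least $ZP'(q)-P(q)+h^3-Qh^2$. Finally,
\[
ZP'(q)-P(q)=gq^2(3-q/2),\qquad h^3-Qh^2\ge-\tfrac4{27}(Q^+)^3\ge-\tfrac12g(1-\sigma)q^3 .
\]
Adding the two gives \eqref{eq:goal}.
\end{proof}

\begin{claim}\label{cl:num}
For all $\sigma,q\in[0,1]$: (i) $\gamma(\sigma-\Delta q)\ge\Lambda Z$, and (ii) $Q\le\frac32q\,(g(1-\sigma))^{1/3}$.
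\end{claim}
\begin{proof}
The two branches of $g$ meet at $\sigma=0.746$.

(i) Bound $\gamma$ below by a tangent line $\gamma_*$. For $\sigma\le0.86$ use the tangent at $0.45$, which is $0.9544375-0.848125s$. For $\sigma\ge0.86$ use the tangent at $0.6$, which is $0.892-0.73s$. It suffices to show that
\[
\Xi=11(2+3q)\,\gamma_*(\sigma-\Delta q)-6q\,(1+q+g(6-q))\ge0 .
\]
Since $\sigma-\Delta q$ is convex in $\sigma$, the function $\Xi$ is concave in $\sigma$ on each of $[0,0.746]$, $[0.746,0.86]$, and $[0.86,1]$. Its values at the endpoints, with coefficients rounded down, are as follows.
\[
\begin{array}{c|c|l}
\sigma&\text{tangent at}&\text{lower bound on }\Xi\\\hline
0&0.45&20-7q-q^2\\
0.746&0.45&7.07-18.66q+12.42q^2\\
0.86&0.45&4.95-15.28q+12.02q^2\\
0.86&0.6&5.81-15.26q+10.11q^2\\
1&0.6&3.56-10.92q+9.09q^2
\end{array}
\]
The first is positive on $[0,1]$, and the others have negative discriminants.

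(ii) On $[0,0.746]$, the left side is constant in $\sigma$ and the right side is nonincreasing. On $[0.746,1]$, the left side is convex and the right side is concave. So only $\sigma=0.746$ and $\sigma=1$ need checking.

From $(2+3q)^2\ge24q$ we get $Z^2/3\le(2+5g)^2q/72$. This is at most $0.577q$ and $0.287q$, respectively. Also $(0.889\cdot0.254)^{1/3}>0.6089$. Hence it suffices to show $\frac32Z\le\frac{25}{54}+1.836q$ and $\frac32Z\le\frac{25}{54}+1.213q$, respectively. After multiplication by $2+3q$, the differences are at least
\[
0.925-4.441q+5.341q^2\qquad\text{and}\qquad0.925-2.258q+2.901q^2 .
\]
Both discriminants are negative.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plans}}
If $s_0=\sigma$, use the opening piece on $[0,t_1)$ and the closing piece with cap $s_1$ on $[t_1,k]$. The jump satisfies (P3) with $\alpha=0$ and $\beta=s_1-s(t_1)$. Indeed, $\Sigma$ drops by at most $\beta/f$. If $\beta>0$, then $B$ drops from at least $s_1(1-k)$ to $s(t_1)(1-k)$. If $\beta=0$, it drops to its lower bound $b(s_1,t_1)$.

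If $s_1<s_0<\sigma$, let $t_0$ be the time at which this plan has $s=s_0$. On $[0,t_0]$, freeze $s$ and $\Sigma$ at their values at $t_0$, and interpolate $B$ linearly from $b(s_0,0)$ to $B(t_0)$. Since $b(s_0,0)\ge b(\sigma,0)\ge B(t_0)$, (P3) holds with $\alpha=\beta=0$. By linearity $B\ge b(s_0,\cdot)$ on this interval, so (P4) holds with $\hat s=s_0$.

If $s_0\le s_1$, use the closing piece with cap $s_0$ throughout. It starts at $s_0$ because $\gamma(s_0)\ge1-s_1\ge1-k$.\qed

\section{Approaching the Optimal Ratio}

We prove Theorem~\ref{thm:scheme} by reducing every instance to one of bounded size. Normalize $\E\max_iv_i=1$. Then $\opt\in[\frac12,1]$, so additive losses of $O(\epsilon)$ are affordable. Assume that $L=1/\epsilon\ge2$ is an integer.

\paragraph{Few values.}
Let $b_i=\E[v_i\mathbf 1(v_i>L)]$. Markov's inequality and independence give $\sum_i\Pr[v_i>L]\le2\epsilon$ and $\sum_ib_i\le2$. Replace $v_i$ by the maximum of its low part $v_i\mathbf 1(v_i\le L)$ and an independent high part, which equals $2L$ with probability $b_i/(2L)$.

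In both instances we may restrict attention to rules that accept every high value. Run such a rule on the low parts alone. In either instance, its true reward is within $O(\epsilon)$ of the reward of this run plus $\sum_ib_i\Pr[\text{the run reaches }i]$. So rules transfer in both directions with loss $O(\epsilon)$.

Next, round each low part down to a multiple of $\epsilon$, and erase it with probability $\epsilon$. An algorithm can simulate this, and $\opt$ falls by $O(\epsilon)$. At most $N=L^2+1$ positive values remain.

\paragraph{Bounded intensity.}
Each box now has an atom at $0$, so it is the maximum of a Poisson collection of points of finite intensity. Lay these intensities along a line in arrival order, with decreasing values within each box. The order-aware optimum is unchanged. A rule for the points can be simulated without loss: sample the points of the current box given their maximum, and take the box if the rule takes any of them.

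For each value, keep only its last $T=\ln(2L/\epsilon)$ units of intensity, or all of it if there is less. This costs the optimum at most $\epsilon$, since instead of a deleted point it can wait for a kept point of the same value. Then trim the intensity of each value to a multiple of $\delta=\epsilon/(NL)$, at a cost of at most $2\epsilon$.

\paragraph{Few boxes.}
Cut the intensity of each value into consecutive blocks of size $\delta$. The \emph{reduced instance} has one simple box for each block, with probability $1-\exp(-\delta)$, which arrives when the block begins. Its multiset of at most $NT/\delta$ boxes does not depend on the order, and its arrivals are observed online.

Fix a set of accepted positions on the line. For a block $j$, let $y_j$ be its value, $a_j\le\delta$ its accepted intensity, and $q_j$ the probability of reaching its beginning. The reward on the line is within $2LN\delta$ of $\sum_jy_ja_jq_j$, because the errors telescope for each value. Now gather each block at its beginning. At most $N$ blocks are open at any position, so each point of block $j$ is reached with probability between $q_j\exp(-N\delta)$ and $q_j$. Thus gathering changes the reward by $O(LN\delta)=O(\epsilon)$.

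It follows that the reduced optimum is at least $\opt-O(\epsilon)$. It also follows that an order-unaware rule for the reduced instance can be run with loss $O(\epsilon)$, by applying its decision on a box to all points of the block. We accept all high values in addition, which can only help.

An optimal order-unaware rule for the reduced instance is found by a linear program of size $2^{\mathrm{poly}(1/\epsilon)}$, whose variables are the probabilities of stopping after each prefix of an order. Its ratio is at least $\Gamma^*$, so our algorithm has ratio $\Gamma^*-O(\epsilon)$.

Finally, consider the finitely many nonempty instances with at most $T/\delta$ copies of each of the $N$ possible reduced boxes. The least of their optimal ratios is at least $\Gamma^*$, and by the reduction it is at most $\Gamma^*+O(\epsilon)$. Rescaling $\epsilon$ proves Theorem~\ref{thm:scheme}.\qed

\section{Hardness Results}

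\begin{theorem}\label{thm:hard}
$\Gamma^*<0.822$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:hard}}
Here we allow deterministic boxes and $o=0$ in a scenario. No order-unaware algorithm earns more than $V$ on the random order, so $\Gamma^*\le V/\E Y$. Call $\E Y-V$ the \emph{regret}.

As in~\cite{EFGT,CST}, we use deterministic boxes on a fine grid, together with \emph{free reward}: many boxes with huge values and tiny probabilities. In the limit, free reward of total mean $a$ adds $a$ to the continuation value. We compute in the limit where first these probabilities, and then the grid size and the individual means, tend to zero. The final inequality is strict, so it holds for a finite instance.

\paragraph{Descents.}
A \emph{descent} presents deterministic boxes in decreasing order from $x_1$ to $x_0$, followed by a fixed sequence of value $x_0$. Between levels $x$ and $x-\mathrm dx$, it moves to a side branch of value $j(x)>x$ with probability $\mathrm dx/(j(x)-x)$. By backward induction, the value at level $x$ is $x$.

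If the descent is completed, the order-aware optimum is at least $x_1$, while the final sequence is worth $x_0$. So if the side branches have regret at least $\psi(x)$, the descent has regret at least $w(x_1)$, where
\begin{equation}\label{eq:ode}
w'(x)=\frac{\psi(x)-w(x)}{j(x)-x},\qquad w(x_0)=x_1-x_0 .
\end{equation}

\paragraph{The inner descent.}
Take free reward $1$ and $x_1=1+a$, and hold back one box that has value $x_1$ with probability $p$. A side branch presents the free reward, then the held box, and then the remaining deterministic boxes in decreasing order. Thus $j(x)-x=1+p(x_1-x)$. The final sequence ends with the held box followed by the free reward, so $x_0=1+pa$. By \eqref{eq:ode} with $\psi=0$, the regret is at least
\[
(1-p)a\,\big(1+p(1-p)a\big)^{-1/p}.
\]
For $(a,p)=(3,\frac12)$ this is $h_3:=24/49$. For $(a,p)=(1,\frac16)$ it exceeds $h_1:=0.3818$.

\paragraph{The outer descent.}
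Take free reward $1$, $x_1=1.48$, and $x_0=1$. The final sequence ends with the free reward. The side branch at level $x$ presents free reward $1-\frac x{1+a}$, and then runs the inner descent scaled by $\frac x{1+a}$. We use $a=3$ for $x\le1.36$ and $a=1$ above. Hence $j(x)-x=1-\frac x{1+a}$ and $\psi(x)=\frac{h_ax}{1+a}$.

All paths must contain the same boxes. So the instance has, at each grid level, a deterministic box and the random box that a side branch starting there would hold back. A random box that is not held back is presented just before the deterministic box of the same value. Boxes below the end of a descent are presented at the start of its final sequence. Neither step changes $V$ or decreases $Y$.

With $y=x-1$, the solutions of \eqref{eq:ode} for a fixed $a$ are $w=h_ay/a+C(1-y/a)^{a+1}$. Therefore
\begin{align*}
w(1.36)&=0.12\,h_3+0.48\cdot0.88^4>0.3466,\\
w(1.48)&=0.48\,h_1+\big(w(1.36)-0.36\,h_1\big)(0.52/0.64)^2>0.3213 .
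\end{align*}
We conclude that $\Gamma^*\le1.48/1.8013<0.822$.\qed

\end{document}
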